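\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Nov}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\f}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathfrak i}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\de}{\mathbf d}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Anti-symplectic maps, obstructions and formality}
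\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$A_\infty$ algebra, Lagrangian, anti-symplectic, obstruction, formal, Koszul duality}
\subjclass[2020]{53D37, 53D40 (Primary) 53D12, 16S37 (Secondary)}

\begin{abstract}
Solomon proved that the Fukaya $A_\infty$ algebra of a Lagrangian submanifold that is anti-symmetric under an anti-symplectic involution is quasi-isomorphic to its de Rham cohomology over the Novikov field. We give a short proof. A comparison of leading terms shows that the Maurer-Cartan series of any minimal model vanishes identically, and one recursion on the bar complex of an exterior algebra then produces the quasi-isomorphism. The proof uses no equivariant perturbations, no self-dual $A_\infty$ algebras and no Hochschild cohomology. It also shows that the anti-symplectic map need not be an involution.
\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

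\section{Introduction}
\subsection{Main result}
Fix a symplectic manifold $(X,\omega)$ of dimension $2n$ and a diffeomorphism $\phi$ of $X$ with $\phi^*\omega=-\omega.$ Cohomology is taken with complex coefficients, and $\Nov$ is the Novikov field over $\C.$ The following notion was introduced by Solomon~\cite{So20} in the case $\phi^2=\Id_X.$

\begin{df}
Let $L\subset X$ be a closed oriented Lagrangian submanifold with a $Pin$ structure. We call $L$ \textbf{$\phi$ anti-symmetric} when the following conditions hold.
\begin{itemize}
\item $\phi$ maps $L$ onto itself and preserves the $Pin$ structure.
\item $H^*(L)$ is the exterior algebra $\Lambda V$ on a graded subspace $V$ of odd degree classes, and $\phi^*v=-v$ for $v\in V.$
\item The Maslov class $\mu:H_2(X,L;\Z)\to\Z$ takes values in $4\Z.$
\end{itemize}
\end{df}

Gradings are reduced modulo the minimal Maslov number of $L.$ Our conventions for the Fukaya $A_\infty$ algebra, including those for non-compact $X,$ are in Section~\ref{sec:Fuk}.

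\begin{tm}\label{tm:main}
If $L$ is $\phi$ anti-symmetric, there is a quasi-isomorphism from the graded commutative algebra $H^*(L)\otimes\Nov$ to the Fukaya $A_\infty$ algebra of $L.$
\end{tm}

When $\phi$ is an involution, this is the main theorem of~\cite{So20}. As explained there, it implies that $L$ is unobstructed and non-displaceable, and that its Floer cohomology is $H^*(L)\otimes\Nov$ for every bounding cochain.

\begin{ex}
The theorem applies to a Maslov zero torus on which $\phi$ acts by inversion, the case relevant to mirror symmetry~\cite[Section 1.2]{So20}. One may now take $\phi=\psi\circ\phi_0,$ where $\phi_0$ is an anti-symplectic involution that moves $L,$ and $\psi$ is a symplectomorphism that moves it back.
\end{ex}

\subsection{Context}
The proof in~\cite{So20} makes the Fukaya algebra strictly isomorphic to its opposite, and maintains this self-duality at every stage. It requires $\phi$ invariant perturbations of the moduli spaces, a self-dual extension from finite to infinite energy, and a self-dual minimal model. The higher operations are then removed by an infinite sequence of self-dual formal diffeomorphisms, each obtained from the Hochschild-Kostant-Rosenberg theorem. We replace these steps by Propositions~\ref{pr:van} and~\ref{pr:ext}. In our argument $\phi$ only turns one choice of perturbations into another, and it is used once. The results we quote are the construction of the Fukaya algebra with its independence of choices, and the existence of minimal models. Neither involves an anti-symplectic map.

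Several ideas come from earlier work. The orientation computation in Proposition~\ref{pr:sign} is that of Fukaya-Oh-Ohta-Ono~\cite{FO17} and Solomon~\cite{So06,So20}. We need it only for odd forms, and we prove that case. Using this sign to cancel obstructions goes back to~\cite{FO17}, and the vanishing of $\m_k(b,\ldots,b)$ for $b$ of degree one in a self-dual minimal model is shown in~\cite[Lemma 6.6]{So20}. Yuan~\cite{Yu24} proves that identical vanishing of the obstruction series of a graded Lagrangian is independent of choices and persists in families. Exploiting a symmetry that is known only to leading order is in the spirit of Sullivan's formality criterion~\cite[Section 12]{Su77}.

Proposition~\ref{pr:ext} is an instance of Koszul duality~\cite{Pr70}, and its proof is a direct form of the lifting property of bar constructions~\cite{LH03}. The closest result we know is due to Smith~\cite{Sm19}, who shows by means of matrix factorizations that a superfiltered deformation of $\Lambda V$ is determined by the values $\m_k(v,\ldots,v).$ Superfiltered deformations are those whose corrections lower degree, as for monotone tori, so they do not include the contributions of Maslov zero disks.

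\subsection{Outline}
Sections~\ref{sec:alg} and~\ref{sec:Fuk} fix conventions and state the results we quote. Section~\ref{sec:obs} shows that $\m_k(a,\ldots,a)=0$ for every odd class $a$ in a minimal model of the Fukaya algebra. Section~\ref{sec:formality} turns this vanishing into an $A_\infty$ homomorphism and ends with the proof of Theorem~\ref{tm:main}.

\section{Algebraic preliminaries}\label{sec:alg}
\subsection{\texorpdfstring{$A_\infty$}{A-infinity} algebras and homomorphisms}
Elements of $\Nov$ are series $\sum c_iT^{E_i}$ with $c_i\in\C$ and real $E_i\to\infty.$ Gradings lie in $\Z/N\Z$ with $N\geq0$ even, and tensor products are $T$-adically completed. We work with spaces $C=\overline C\otimes\Nov,$ where $\overline C$ is a graded complex vector space. An element is \textbf{odd} if it is a sum of elements of odd degree, and likewise for even. A multilinear map $g_k$ between such spaces is \textbf{gapped} if
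\[
g_k=\sum_{\beta\in G}T^\beta g_{k,\beta},
\]
where each $g_{k,\beta}$ is defined over $\C$ and $G\subset\R_{\geq0}$ is an additive monoid with finitely many elements below any bound. Finitely many such monoids are contained in a single one, so we enlarge $G$ as needed.

An \textbf{$A_\infty$ algebra} consists of gapped maps $\m_k:C[1]^{\otimes k}\to C[1]$ of degree one, for $k\geq0$ and a common $G,$ such that $\m_{0,0}=0$ and
\begin{equation}\label{eq:ainf}
\sum_{i+l+j=k}\m_{i+1+j}\circ(\Id^{\otimes i}\otimes\m_l\otimes\Id^{\otimes j})=0.
\end{equation}
Tensor products of maps obey the Koszul rule for the shifted grading. A \textbf{homomorphism} $\f:C\to D$ consists of gapped maps $\f_k:C[1]^{\otimes k}\to D[1]$ of degree zero, again for a common $G,$ such that $\f_{0,0}=0$ and
\begin{equation}\label{eq:hom}
\sum_{l\geq0}\ \sum_{r_1+\cdots+r_l=k}\m^D_l\circ(\f_{r_1}\otimes\cdots\otimes\f_{r_l})
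=\sum_{i+l+j=k}\f_{i+1+j}\circ(\Id^{\otimes i}\otimes\m^C_l\otimes\Id^{\otimes j}).
\end{equation}
Algebras and homomorphisms \textbf{modulo $T^E$} are required to satisfy these equations only modulo $T^E.$ The map $\f_{1,0}$ is a chain map for the differentials $\m_{1,0},$ and $\f$ is a \textbf{quasi-isomorphism} if $\f_{1,0}$ is an isomorphism on cohomology.

The formula $(-1)^{|a|}\m_{2,0}(a,a')$ defines a product on $H^*(\overline C,\m_{1,0}).$ By~\eqref{eq:hom} with $k=2,$ the map on cohomology induced by $\f_{1,0}$ is multiplicative. A graded algebra $A,$ with or without unit, gives an $A_\infty$ algebra $A\otimes\Nov$ whose only operation is $\m_2(a,a')=(-1)^{|a|}aa'.$

\subsection{Minimal models}
The next statement combines the canonical model theorem and the Whitehead theorem of~\cite[Theorems 5.4.2 and 4.2.45]{FO09}.

\begin{tm}\label{tm:min}
Let $C$ be an $A_\infty$ algebra. There exist an $A_\infty$ structure $\m^H$ on $H=H^*(\overline C,\m_{1,0})\otimes\Nov$ with $\m^H_{1,0}=0,$ and homomorphisms $\ii:H\to C$ and $\q:C\to H$ such that $\ii_{1,0}$ and $\q_{1,0}$ induce the identity on cohomology.
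\end{tm}

We call $H$ a \textbf{minimal model} of $C.$ In general $\m^H_0$ and $\m^H_1$ may be non-zero.

\subsection{Units}
A \textbf{unit} of $C$ is an element $e\in\overline C^0$ such that $\m_2(e,a)=(-1)^{|a|}\m_2(a,e)=a,$ and $\m_k(\ldots,e,\ldots)=0$ for $k\neq2.$ We recall the usual way to adjoin a unit to a homomorphism.

\begin{lm}\label{lm:unit}
Let $A=\C1\oplus A_+$ be a graded algebra with $A_+$ an ideal, and let $C$ have a unit $e.$ Every homomorphism $\f:A_+\otimes\Nov\to C$ extends to $A\otimes\Nov$ by $\f_1(1)=e$ and $\f_k(\ldots,1,\ldots)=0$ for $k\geq2.$
\end{lm}
\begin{proof}
We check~\eqref{eq:hom} on words with letters in $A_+\cup\{1\}$ that contain $1.$ On the left, only terms $\m_2(e,\cdot)$ and $\m_2(\cdot,e)$ survive. On the word $1,$ they cancel because $\f_0$ is odd, and the right side is zero. On $1\otimes1,$ both sides are $e.$ On any other word containing $1$ more than once, every term vanishes. Finally, let $x,x'$ be non-empty words in $A_+.$ On $1\otimes x,$ both sides are $\f(x).$ On $x\otimes1,$ both are $(-1)^{|\f(x)|}\f(x).$ On $x\otimes1\otimes x',$ the left side is zero and the two surviving terms on the right cancel.
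\end{proof}

\section{Fukaya \texorpdfstring{$A_\infty$}{A-infinity} algebras}\label{sec:Fuk}
As in~\cite{So20}, we use Fukaya's de Rham model~\cite{Fu10}. Let $J$ be an $\omega$-tame almost complex structure. Then $-\phi^*J$ is also $\omega$-tame. If $X$ is not compact, one works in a connected class of almost complex structures for which Gromov compactness holds, and we require that $J$ can be chosen with both $J$ and $-\phi^*J$ in this class. This includes the setting of~\cite{So20}, where $J=-\phi^*J.$

\subsection{Moduli spaces and orientation}\label{ssec:or}
Let $\M_{k+1}(J,\de)$ be the moduli space of stable $J$-holomorphic disks $(\Sigma,u,z_0,\ldots,z_k)$ of class $\de\in H_2(X,L;\Z),$ with cyclically ordered boundary marked points. Let $ev_j$ be evaluation at $z_j.$ By \textbf{perturbation data} $\s$ for $J$ below energy $E,$ we mean Kuranishi structures and continuous families of multisections on these spaces for $\omega(\de)<E,$ as in~\cite[Sections 3 and 5]{Fu10}. They are required to be transverse, to make $ev_0$ submersive, and to be compatible with forgetting marked points, with cyclic permutations, and with the description of boundary strata as fiber products.

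The orientation is defined as follows~\cite[Chapter 8]{FO09},~\cite[Section 2]{So06}. It suffices to consider maps $u$ with domain $D^2,$ since these are dense in each Kuranishi chart. There one must orient the line
\begin{equation}\label{eq:line}
\det(D_u)\otimes\det\Big(\bigoplus_{j=0}^kT_{z_j}\partial D^2\Big)\otimes\det(\mathfrak{aut}\,D^2)^*,
\end{equation}
where $D_u$ is the linearized Cauchy-Riemann operator. The second factor is oriented by the boundary orientation and the order of the points, and the third has a fixed orientation. For the first, choose a positively oriented frame of $u^*TL$ along $\partial D^2$ that lifts to the $Pin$ bundle. It trivializes $u^*TX$ near the boundary. Pinching a circle parallel to the boundary deforms $D_u$ to two operators matched at a node: the standard $\bar\partial$ on the trivial pair $(\C^n,\R^n)$ over a disk, and a complex linear operator $D'$ on a bundle of degree $\mu(\de)/2$ over a sphere. Thus
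\begin{equation}\label{eq:det}
\det(D_u)\simeq\det(\R^n)\otimes\det(D')\otimes\det(\C^n)^*.
\end{equation}
The last two factors have complex orientations, and the resulting orientation of $\det(D_u)$ is independent of the choices.

\subsection{The \texorpdfstring{$A_\infty$}{A-infinity} algebra of a Lagrangian}
Let $\overline C(L)$ be the space of complex differential forms on $L,$ and put $C(L)=\overline C(L)\otimes\Nov.$ Perturbation data $\s$ exist for every $J$ and $E,$ and they define an $A_\infty$ structure $\m^{J,\s}$ modulo $T^E$ on $C(L)$~\cite[Theorem 7.1]{Fu10}. We need its formula only on odd forms. One has $\m^{J,\s}_{1,0}=d,$ and for the other pairs $(k,\beta)$ with $\beta<E,$
\begin{equation}\label{eq:mk}
\m^{J,\s}_{k,\beta}(\alpha_1,\ldots,\alpha_k)=-\sum_{\omega(\de)=\beta}(ev_0)_*\big(ev_1^*\alpha_1\wedge\cdots\wedge ev_k^*\alpha_k\big).
\end{equation}
Here $(ev_0)_*$ is integration along the fiber of $\M_{k+1}(J,\de),$ defined using $\s.$ The overall sign follows the convention of~\cite{So20} and plays no role.

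\begin{tm}[Fukaya~\cite{Fu10}]\label{tm:fuk}
The Fukaya $A_\infty$ algebra $(C(L),\m^L)$ has $\m^L_{1,0}=d$ and $\m^L_{2,0}(\alpha,\alpha')=(-1)^{|\alpha|}\alpha\wedge\alpha',$ and the constant function $1$ is a unit. For any $J$ and any perturbation data $\s$ below energy $E,$ there are homomorphisms modulo $T^E$ in both directions between $(C(L),\m^L)$ and $(C(L),\m^{J,\s})$ whose $(1,0)$ components are the identity.
\end{tm}

In detail, $\m^L$ is constructed in~\cite[Section 12]{Fu10} so as to be pseudo-isotopic modulo $T^{E_i}$ to structures $\m^{J,\s_i}$ with $E_i\to\infty.$ Any two choices of $(J,\s)$ give pseudo-isotopic structures by~\cite[Theorem 11.1]{Fu10}, and a pseudo-isotopy integrates to homomorphisms as stated by~\cite[Section 9]{Fu10}.

\section{Anti-symplectic maps and obstructions}\label{sec:obs}
Let $L$ be $\phi$ anti-symmetric, and let $H=H^*(L)\otimes\Nov$ be any minimal model of its Fukaya algebra, with homomorphisms $\ii,\q$ as in Theorem~\ref{tm:min}. This section proves the following.

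\begin{pr}\label{pr:van}
For every odd $a\in H^*(L)$ and every $k\geq0,$ we have $\m^H_k(a,\ldots,a)=0.$
\end{pr}

Put $\sigma=-\phi^*.$ Since $\Lambda^wV$ has the parity of $w,$
\begin{equation}\label{eq:par}
\sigma=\Id\ \text{ on }H^{\mathrm{odd}}(L),\qquad\qquad\sigma=-\Id\ \text{ on }H^{\mathrm{even}}(L).
\end{equation}
So $\sigma$ fixes the input of $\m^H_k(a,\ldots,a)$ and negates its output. We will show that the first non-vanishing term of this kind would have to commute with $\sigma.$

\subsection{The sign of conjugation}
Fix $J$ and perturbation data $\s$ below energy $E,$ and put $J'=-\phi^*J.$ Writing $\overline\Sigma$ for $\Sigma$ with the conjugate complex structure, we have homeomorphisms
\begin{gather*}
\tilde\phi:\M_{k+1}(J',\de)\longrightarrow\M_{k+1}(J,-\phi_*\de),\\
(\Sigma,u,z_0,z_1,\ldots,z_k)\longmapsto(\overline\Sigma,\phi\circ u,z_0,z_k,\ldots,z_1).
\end{gather*}
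They preserve energy, and
\begin{equation}\label{eq:ev}
ev_0\circ\tilde\phi=\phi\circ ev_0,\qquad ev_j\circ\tilde\phi=\phi\circ ev_{k+1-j},\quad j=1,\ldots,k.
\end{equation}
The formula for $\tilde\phi$ makes sense for all smooth maps, and $d\phi$ intertwines the two Cauchy-Riemann equations. So we can pull back the obstruction spaces, Kuranishi charts and multisections that make up $\s.$ Denote the result by $\s'.$ Transversality and submersivity of $ev_0$ are inherited from $\s.$ So are the compatibility conditions, because $\tilde\phi$ takes forgetful maps to forgetful maps, cyclic permutations to their inverses, and each boundary fiber product to the one with the inputs in reverse order. Hence $\s'$ is a choice of perturbation data for $J',$ and $\tilde\phi$ identifies the perturbed moduli spaces. We do not ask that $\s'=\s,$ even when $J'=J.$

\begin{pr}\label{pr:sign}
For odd forms $\alpha_1,\ldots,\alpha_k,$ we have
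\[
\m_k^{J',\s'}(\sigma\alpha_k,\ldots,\sigma\alpha_1)=\sigma\,\m_k^{J,\s}(\alpha_1,\ldots,\alpha_k).
\]
\end{pr}
\begin{proof}
Let $\epsilon=\pm1$ be the degree of $\phi|_L.$ We compute the sign of $\tilde\phi$ on each factor of~\eqref{eq:line}, identifying $\overline{D^2}$ with $D^2$ by complex conjugation.

Take a frame for $u$ as in Section~\ref{ssec:or}. Its image under $d\phi$ lifts to the $Pin$ bundle, and after multiplying the first vector by $\epsilon$ it is also positively oriented. With these two frames, $\tilde\phi$ acts on $\det(\R^n)$ in~\eqref{eq:det} with sign $\epsilon.$ It is complex anti-linear on $\ker D',$ $\coker D'$ and $\C^n,$ and $D'$ has complex index $n+\mu(\de)/2.$ Thus the sign on $\det(D_u)$ is $\epsilon(-1)^{2n+\mu(\de)/2}=\epsilon.$ On the second factor of~\eqref{eq:line}, all $k+1$ tangent lines are reversed and the last $k$ are put in the opposite order, giving $(-1)^{k+1+k(k-1)/2}.$ On $\mathfrak{aut}\,D^2\simeq\mathfrak{sl}_2(\R),$ conjugation has eigenvalues $1,-1,-1,$ so it preserves orientation.

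The sign $\epsilon$ occurs both on the moduli space and on $L,$ and therefore
\[
\phi^*\circ(ev_0)_*=(-1)^{k+1+k(k-1)/2}\,(ev_0)_*\circ\tilde\phi^*.
\]
Apply this to~\eqref{eq:mk} and use~\eqref{eq:ev}. Reversing the order of $k$ odd forms contributes $(-1)^{k(k-1)/2},$ so
\[
\phi^*\m^{J,\s}_{k,\beta}(\alpha_1,\ldots,\alpha_k)=(-1)^{k+1}\m^{J',\s'}_{k,\beta}(\phi^*\alpha_k,\ldots,\phi^*\alpha_1).
\]
The same equation holds for $\m_{1,0}=d.$ Now substitute $\phi^*=-\sigma.$
\end{proof}

\subsection{Leading terms}
Let $t$ be a formal variable. Order the monomials $t^kT^\beta,$ for $k\geq0$ and $\beta\in G,$ first by $\beta$ and then by $k.$ This is a well-ordering, it is compatible with multiplication, and it begins with $1,t.$ For a formal series in these monomials, the notation $y\,t^kT^\beta+\cdots$ means that all other terms involve later monomials. We allow $y=0.$

An \textbf{arc} in $C$ is a series $b=at+\cdots$ whose coefficients are odd elements of $\overline C.$ For an $A_\infty$ structure $\m$ and a homomorphism $\f,$ put
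\[
\m(b)=\sum_{r\geq0}\m_r(b^{\otimes r}),\qquad\qquad\f(b)=\sum_{r\geq0}\f_r(b^{\otimes r}).
\]
Each coefficient of these series is a finite sum, because $b$ has no constant term.

\begin{lm}\label{lm:lead}
Let $\f:C\to D$ be a homomorphism modulo $T^E,$ and let $\beta<E.$ If $b=at+\cdots$ is an arc with $\m^C(b)=y\,t^kT^\beta+\cdots,$ then $\f(b)$ is an arc, and
\[
\f(b)=\f_{1,0}(a)\,t+\cdots,\qquad\qquad\m^D(\f(b))=\f_{1,0}(y)\,t^kT^\beta+\cdots.
\]
\end{lm}
\begin{proof}
The coefficients of $\f(b)$ are odd for reasons of degree, and the first formula holds because $\f_{0,0}=0.$ Evaluate~\eqref{eq:hom} on the tensor powers of $b$ and sum. Since $b$ is even in $C[1],$ no signs appear, and
\[
\m^D(\f(b))\equiv\sum_{i,j\geq0}\f_{i+1+j}\big(b^{\otimes i}\otimes\m^C(b)\otimes b^{\otimes j}\big)\pmod{T^E}.
\]
Apart from $\f_{1,0}(\m^C(b)),$ every term on the right has an extra factor of $b$ or an extra positive power of $T.$ Such terms involve only monomials later than $t^kT^\beta.$
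\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:van}]
Suppose the proposition fails. Let $t^kT^\beta$ be the earliest monomial such that $y=\m^H_{k,\beta}(a^{\otimes k})$ is non-zero for some odd $a,$ and fix such an $a.$ If $t^lT^\gamma$ is earlier, then $\m^H_{l,\gamma}$ vanishes on the $l$th tensor power of every odd class. By polarization, it vanishes on all symmetric tensors in $H^{\mathrm{odd}}(L)^{\otimes l},$ and hence on $b^{\otimes l}$ for every arc $b.$ Therefore,
\begin{equation}\label{eq:all}
\m^H(b)=y\,t^kT^\beta+\cdots\qquad\text{for every arc }b=at+\cdots\text{ in }H.
\end{equation}

Choose $E>\beta$ and data $(J,\s),(J',\s')$ as above. Send the arc $at$ through the maps
\[
H\xrightarrow{\ \ii\ }(C(L),\m^L)\to(C(L),\m^{J,\s})\xrightarrow{\ \sigma\ }(C(L),\m^{J',\s'})\to(C(L),\m^L)\xrightarrow{\ \q\ }H,
\]
where the unlabeled arrows come from Theorem~\ref{tm:fuk}, and call the result $b'.$ Lemma~\ref{lm:lead} applies to the four homomorphisms. Its conclusion also holds for the middle arrow, with $\sigma$ in place of $\f_{1,0},$ since Proposition~\ref{pr:sign} gives $\m^{J',\s'}(\sigma b)=\sigma\m^{J,\s}(b)$ for every arc $b.$ So both leading coefficients are transformed by $\q_{1,0}\circ\sigma\circ\ii_{1,0},$ which is the action of $\sigma$ on cohomology. As $a$ is odd and $y$ is even,~\eqref{eq:par} gives
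\[
b'=at+\cdots,\qquad\qquad\m^H(b')=-y\,t^kT^\beta+\cdots.
\]
Comparing with~\eqref{eq:all}, we find $y=-y,$ a contradiction.
\end{proof}

\section{Formality}\label{sec:formality}
\subsection{The bar complex of an exterior algebra}
Let $V$ be a finite dimensional graded vector space concentrated in odd degrees. Put $A=\Lambda V$ and $A_+=\bigoplus_{w\geq1}\Lambda^wV.$ The bar complex is
\[
B=\bigoplus_{k\geq1}A_+[1]^{\otimes k},\qquad\qquad\partial=\sum_{i,j}\Id^{\otimes i}\otimes\m_2^A\otimes\Id^{\otimes j}.
\]
Besides degree, $B$ is graded by the \textbf{length} $k$ and by \textbf{weight}, where $\Lambda^wV$ has weight $w$ and weights add under tensor product. The differential preserves weight. Let $S\subset B$ be the space of symmetric tensors in $\bigoplus_{k\geq1}V[1]^{\otimes k}.$ It is spanned by the powers $v^{\otimes k}$ with $v\in V.$ The next lemma is the classical fact that $A$ is Koszul~\cite{Pr70}.

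\begin{lm}\label{lm:kos}
We have $\ker\partial=S\oplus\partial B.$
\end{lm}
\begin{proof}
The homology of $B$ in length $k$ is $\Tor^A_k(\C,\C).$ For an exterior algebra on one generator $v,$ the module $\C$ has the free resolution $\cdots\xrightarrow{v}\Lambda(v)\xrightarrow{v}\Lambda(v).$ Tensoring these over a basis of $V$ gives a free resolution over $A$ whose $k$th term is generated in weight $k.$ So the homology in length $k$ lies in weight $k.$ The part of $B$ of length and weight $k$ is $V[1]^{\otimes k},$ and it contains no non-zero boundary. A tensor in it is a cycle exactly when it is killed by each of the $k-1$ multiplications $V\otimes V\to\Lambda^2V$ of adjacent factors, that is, when it is symmetric.
\end{proof}

\subsection{Construction of the quasi-isomorphism}
\begin{pr}\label{pr:ext}
Let $(C,\m)$ be an $A_\infty$ algebra, and let $V\subset\overline C$ be a finite dimensional graded subspace concentrated in odd degrees. Suppose $\m_k(v,\ldots,v)=0$ for all $v\in V$ and $k\geq0.$ Then there is a homomorphism $\f:A_+\otimes\Nov\to C$ with $\f_0=0$ and $\f_1(v)=v$ for $v\in V.$
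\end{pr}
\begin{proof}
Let $\Delta_l:B\to B^{\otimes l}$ send a word to the sum of all ways of cutting it into $l$ non-empty words. For linear maps $g_1,\ldots,g_l:B\to C[1],$ write
\[
\m_l[g_1,\ldots,g_l]=\m_l\circ(g_1\otimes\cdots\otimes g_l)\circ\Delta_l.
\]
If $l\geq2,$ the value of this map in weight $w$ depends only on the values of the $g_i$ in weights less than $w.$ The hypothesis for $k=0$ says that $\m_0=0.$ So, by~\eqref{eq:hom}, we seek a gapped map $\f:B\to C[1]$ of degree zero such that
\[
\f\circ\partial=M,\qquad\text{where}\quad M=\sum_{l\geq1}\m_l[\f,\ldots,\f].
\]

Choose a complement $K$ to $\ker\partial$ that is homogeneous for degree and weight. By Lemma~\ref{lm:kos},
\[
B=S\oplus K\oplus\partial K,
\]
and $\partial$ is injective on $K.$ On $S,$ let $\f$ be the inclusion of $V$ in length one and zero in greater lengths. For $x\in K,$ set
\begin{equation}\label{eq:rec}
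\f(x)=0,\qquad\qquad\f(\partial x)=\sum_{l\geq2}\m_l[\f,\ldots,\f](x).
\end{equation}
By recursion on weight, this defines a gapped map of degree zero.

It remains to show that $R=\f\circ\partial-M$ vanishes. It vanishes on $K$ by~\eqref{eq:rec}. It vanishes on $S$ because $R(v^{\otimes k})=-\m_k(v,\ldots,v).$ For $\partial K,$ we use the identities
\[
M\circ\partial=\sum\m_l[\f,\ldots,\f\circ\partial,\ldots,\f],\qquad\qquad0=\sum\m_l[\f,\ldots,M,\ldots,\f],
\]
where the sums run over $l\geq1$ and all positions of the distinguished entry. The first holds because $\partial$ is a coderivation. The second is~\eqref{eq:ainf}, composed with $\f^{\otimes k}\circ\Delta_k$ and summed over $k.$ Subtracting them and using $\partial^2=0,$ we obtain
\[
R\circ\partial=-\sum\m_l[\f,\ldots,R,\ldots,\f].
\]
Assume $R=0$ in weights less than $w,$ and evaluate on $x\in K$ of weight $w.$ The terms with $l\geq2$ vanish by this assumption, and the term with $l=1$ vanishes because $R(x)=0.$ Thus $R(\partial x)=0,$ which completes the induction.
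\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Write $A=H^*(L)=\Lambda V,$ and let $H$ be a minimal model of $(C(L),\m^L).$ By Propositions~\ref{pr:van} and~\ref{pr:ext}, there is a homomorphism $\f:A_+\otimes\Nov\to H$ with $\f_1(v)=v$ for $v\in V.$ By Lemma~\ref{lm:unit}, the composition $\ii\circ\f$ extends to a homomorphism
\[
\g:H^*(L)\otimes\Nov\longrightarrow(C(L),\m^L)
\]
with $\g_1(1)=1.$ On cohomology, $\g_{1,0}$ induces an algebra endomorphism of $\Lambda V$ that fixes $1$ and $V.$ This endomorphism is the identity, so $\g$ is a quasi-isomorphism.
\end{proof}

\begin{rem}
The unit of $C(L)$ was used only in the last step. For a model of the Fukaya algebra without a strict unit, replace $\ii$ in that step by the Yoneda homomorphism $H\to U,$ where $U$ is the unital differential graded algebra of endomorphisms of $H$ as an $A_\infty$ module over itself. This homomorphism is defined because $\m_0^H=0.$ It is gapped, and it is a quasi-isomorphism because $H^*(L)$ is unital~\cite[Section 2g]{Se08}. One obtains quasi-isomorphisms $H^*(L)\otimes\Nov\to U\leftarrow H\to C(L),$ and the middle one has a homotopy inverse by~\cite[Theorem 4.2.45]{FO09}.
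\end{rem}

\end{document}
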